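\documentclass[12pt]{amsart}
\usepackage[left=3.2cm,right=3.2cm,top=3.2cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=black,linkcolor=black]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{question}[equation]{Question}

\newcommand{\vertiii}[1]{{\left\vert\kern-0.25ex\left\vert\kern-0.25ex\left\vert #1
    \right\vert\kern-0.25ex\right\vert\kern-0.25ex\right\vert}}
\newcommand{\B}{\mathbb B}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\N}{\mathbb N}
\newcommand{\I}{\mathcal I}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\npu}{N^+_u}
\newcommand{\nph}{N^+(H^2_d)}
\newcommand{\oma}{\omega_\alpha}
\DeclareMathOperator{\ran}{ran}

\title[A short proof of the common range theorem]{A short proof of the common
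range theorem for the Drury--Arveson space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aleman, Hartz, McCarthy and Richter described, by a decay condition on Taylor
coefficients, the functions that lie in the range of the adjoint of every cyclic
multiplication operator on the Drury--Arveson space. They also identified this set
with the duals of two Smirnov classes. We give a short and elementary proof of their
full theorem. The hard part, necessity of the decay condition, is read off from an
explicit cyclic multiplier, the exponential of a series of kernel functions.
Neither the one variable case nor the theory of complete Pick spaces is used.
\end{abstract}

\maketitle

\section{Introduction}
\label{secintro}

\subsection{Known results on the disk}

A bounded analytic function $m$ on the unit disk $\D$ acts on the Hardy space $H^2$
by $T_m f = mf$, and the adjoint $T_m^*$ is known as a co-analytic Toeplitz operator.
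The subject of this note goes back to a question of H.~Helson \cite{hel90}.

\begin{question}
Which $h \in H^2$ belong to $\ran(T_m^*)$ for all bounded outer functions $m$?
\end{question}

Helson identified these functions with the dual of the Smirnov class $N^+(\D)$ in an
inductive limit topology. N.~Yanagihara \cite{yan73} had already computed the dual of
$N^+(\D)$ in its metric topology, and J.~McCarthy \cite{mcc90} proved that the two
duals agree. The answer is that $\widehat h(n) = O(e^{-c\sqrt n})$ for some $c>0$.

\subsection{Known results on the ball}

Fix an integer $d \ge 1$. The Drury--Arveson space $H^2_d$ is the reproducing kernel
Hilbert space on the unit ball $\B_d \subset \C^d$ whose kernel functions are
\[
k_w(z) = \frac{1}{1-\la z,w\ra}, \qquad z,w \in \B_d .
\]
For a function $f$, the symbol $\|f\|$ will always mean the norm in $H^2_d$. With
$\N = \{0,1,\dots\}$, the monomials $z^\alpha$, $\alpha\in\N^d$, are an orthogonal
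basis, and
\[
\oma := \|z^\alpha\| = \sqrt{\alpha!/|\alpha|!}\, .
\]
If $f$ is holomorphic on $\B_d$, we write $\widehat f(\alpha)$ for its Taylor
coefficients, $f_n$ for its homogeneous part of degree $n$, and $D_rf(z) = f(rz)$.

A multiplier $m$ of $H^2_d$ is \emph{contractive} if the operator $T_m: f\mapsto mf$
has norm at most $1$, and \emph{cyclic} if $T_m$ has dense range. Cyclic multipliers
have no zeros, and the product of two of them is again cyclic.

Two Smirnov classes on the ball will concern us. The first is
\[
\nph = \bigcup \Big\{ \frac1m H^2_d \ :\ m \text{ a cyclic multiplier} \Big\}.
\]
Here $\frac1m H^2_d$ is normed by $f \mapsto \|mf\|$, and the union carries the
locally convex inductive limit topology $\I$. All we need to know about $\I$ is its
universal property: a linear functional is $\I$-continuous exactly when it is bounded
on every $\frac1m H^2_d$.

For the second, let $N_u$ be the set of holomorphic functions on $\B_d$ with
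\[
\vertiii{f} := \sup_{z \in \B_d} \int_0^{2\pi} \log\big(1+|f(e^{i\theta}z)|\big)
\frac{d\theta}{2\pi} < \infty ,
\]
with the metric $\rho(f,g) = \vertiii{f-g}$. The \emph{uniform Smirnov class} $\npu$
consists of those $f \in N_u$ for which $\rho(D_rf,f)\to0$ as $r \uparrow 1$.

The following is the main theorem of A.~Aleman, M.~Hartz, J.~McCarthy and S.~Richter
in \cite{ahmr}.

\begin{theorem}
\label{thmmain}
For $h \in H^2_d$, define $\Gamma(f) = \la f,h\ra$ on $H^2_d$. Then these four
conditions are equivalent.
\begin{enumerate}[label=\normalfont{(\roman*)}]
\item $\Gamma$ has a continuous linear extension to $(\npu,\rho)$.
\item $\Gamma$ has a continuous linear extension to $(\nph,\I)$.
\item $h \in \ran(T_m^*)$ whenever $m$ is a cyclic multiplier of $H^2_d$.
\item For some $M,c>0$,
\begin{equation}
\label{eqdecay}
\oma |\widehat h(\alpha)| \le M e^{-c\sqrt{|\alpha|}} \qquad (\alpha \in \N^d).
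\end{equation}
\end{enumerate}
When they hold, both extensions are given by the absolutely convergent series
\begin{equation}
\label{eqseries}
\Gamma(f) = \sum_{n=0}^\infty \la f_n,h_n\ra
= \sum_{n=0}^\infty \sum_{|\alpha|=n} \oma^2\, \widehat f(\alpha)
\overline{\widehat h(\alpha)} .
\end{equation}
\end{theorem}

The difficult step in \cite{ahmr} is to get from (ii) or (iii) to (iv). There,
$\Gamma$ is restricted to functions of the single variable $\la z,\zeta\ra$, where
$|\zeta|=1$, and McCarthy's theorem is applied to each restriction. The estimates are
then made uniform in $\zeta$ by the Banach--Steinhaus theorem for F-spaces. For this
one shows that $\zeta \mapsto f(\la\cdot,\zeta\ra)$ is $\I$-continuous for every
$f \in N^+(\D)$, by constructing a common cyclic denominator with the help of the
factorization theorem for complete Pick spaces in \cite{ahmrfac}.

We know of no other proof of Theorem~\ref{thmmain} for $d\ge2$. A.~Datta and
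S.~Richter \cite[Appendix]{dr} have shortened the proof of \cite[Lemma 3.3]{ahmr},
still by way of factorization; we shall not need that lemma. On the disk, B.~Malman
and D.~Seco \cite{ms} have reproved the closely related multiplier theorem of
\cite{davmcc} without using \cite{mcc90}, but relying on Yanagihara's theorem.

\subsection{The new proof}

We shall prove (iv) $\Rightarrow$ (i) $\Rightarrow$ (ii) $\Rightarrow$ (iii)
$\Rightarrow$ (iv). The main novelty is in the last implication. For \emph{any}
sequence $(w_j)$ in $\B_d$, the function
\begin{equation}
\label{eqm}
m = \exp\Big( -\sum_{j=0}^\infty 2^{-j} k_{w_j} \Big)
\end{equation}
is a cyclic multiplier, and $\|m \exp(2^{-j}k_{w_j})\| \le 1$ for all $j$. So (iii)
forces the function $w \mapsto \la h, e^{tk_w}\ra$ to be bounded on $\B_d$ for some
$t>0$. Cauchy's estimate for this function gives (iv).

Beyond basic facts about Hilbert spaces and subharmonic functions, the whole proof
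uses only von Neumann's inequality and the integrals of monomials over the sphere.
There are no boundary values, no factorization theorems and no category arguments.
Nothing is assumed about the case $d=1$, so the descriptions of the duals due to
Yanagihara and McCarthy are reproved along the way.

Several ingredients are borrowed, although we prove them all. Up to constants, the
functions $e^{tk_w}$ are the test functions used for the \emph{metric} dual in
\cite{yan73}, \cite{mcc92} and \cite[Section 4]{ahmr}. Lifting multipliers from the
disk by von Neumann's inequality, and using an infinite product whose tails tend to
$1$ as a common cyclic denominator, are ideas from \cite[Section 6]{ahmr}. What we add
is the observation that one should multiply together the reciprocals of the test
functions themselves. These are already contractive and close to $1$ at the origin,
wherever the $w_j$ lie, so no correcting factors are needed and uniformity in the
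direction is automatic. Of the remaining steps, Lemma~\ref{lemgrowth} is a classical
estimate (see \cite[II.11.2]{pri} and \cite[Section 2]{ahmr}), and (ii) $\Rightarrow$
(iii) is Helson's argument. Proposition~\ref{propincl} condenses the second proof in
\cite[Section 3]{ahmr}, with the inequality $\log x \le x-1$ taking the place of
auxiliary outer functions.

Sections \ref{secbasic} and \ref{secincl} contain the preliminary estimates. We prove
the first three implications and \eqref{eqseries} in Section~\ref{secsuff}. The last
implication is proved in Section~\ref{secnec}, which depends only on
Lemma~\ref{lembasic}.

\section{Basic estimates in \texorpdfstring{$H^2_d$ and $\npu$}{the two spaces}}
\label{secbasic}

We start with three standard facts.

\begin{lemma}
\label{lembasic}
\leavevmode
\begin{enumerate}[label=\normalfont{(\alph*)}]
\item For $w \in \B_d$, multiplication by $\la\cdot,w\ra$ has norm at most $|w|$ on
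$H^2_d$. In particular, polynomials are multipliers.
\item If $f\in H^2_d$ and $z \in \B_d$, then $|f_n(z)| \le \|f_n\|\,|z|^n$ and
\[
\int_0^{2\pi} |f(e^{i\theta}z)| \frac{d\theta}{2\pi} \le \|f\| .
\]
\item If $f$ is holomorphic on $\B_d$, $0<r<1$ and $|\alpha|=n$, then
\[
\oma|\widehat f(\alpha)| \le (n+1)^d\, r^{-n} \max_{|z|=r}|f(z)| .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The kernel is invariant under unitary maps of $\C^d$, so we may take
$w=(|w|,0,\dots,0)$. The functions $z_1z^\alpha$ are orthogonal, and
$\|z_1z^\alpha\|^2 = \frac{\alpha_1+1}{|\alpha|+1}\,\oma^2 \le \oma^2$.

(b) The first claim is the Cauchy--Schwarz inequality, because
$\sum_{|\alpha|=n}|z^\alpha|^2/\oma^2 = |z|^{2n}$. Hence the mean of
$|f(e^{i\theta}z)|^2$ is $\sum_n |f_n(z)|^2 \le \|f\|^2$, which gives the second.

(c) The monomials are orthogonal for the normalized surface measure $\sigma$ on
$\partial\B_d$, and $\int|\zeta^\alpha|^2\,d\sigma = \oma^2/\binom{n+d-1}{n}$
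\cite[1.4.8 and 1.4.9]{rud80}. The binomial coefficient counts the multi-indices of
length $n$, so it is at most $(n+1)^d$. Now apply Bessel's inequality to $D_rf$ in
$L^2(\sigma)$.
\end{proof}

Since $\log(1+x)$ is increasing, subadditive and at most $x$ on $[0,\infty)$, we have
\begin{equation}
\label{eqrho}
\begin{gathered}
\vertiii{f+g} \le \vertiii{f}+\vertiii{g}, \qquad
\vertiii{D_rf}\le\vertiii{f}\le \sup_{\B_d}|f|, \\
\vertiii{\lambda f} \le N \vertiii{f} \quad \text{if } |\lambda|\le N \in \N .
\end{gathered}
\end{equation}

\begin{lemma}
\label{lempoly}
The class $\npu$ is the closure of the polynomials in $(N_u,\rho)$. In particular,
it is a vector space.
\end{lemma}

\begin{proof}
We use \eqref{eqrho}. Each $D_rf$ is a uniform limit of polynomials on $\B_d$, so
$\npu$ lies in the closure. Conversely, if $q$ is a polynomial, then
$\vertiii{f-D_rf} \le 2\vertiii{f-q} + \vertiii{q-D_rq}$, and the last term tends to
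$0$ as $r\uparrow1$.
\end{proof}

\begin{lemma}
\label{lemgrowth}
If $a>0$, $\vertiii{f}\le a^2/2$ and $|\alpha|=n$, then
\[
\oma|\widehat f(\alpha)| \le (n+1)^d\, e^{a^2+2a\sqrt n}.
\]
\end{lemma}

\begin{proof}
For $|\zeta|=1$, the function $\lambda\mapsto\log(1+|f(\lambda\zeta)|)$ is
non-negative and subharmonic on $\D$. Comparison with its Poisson integral over
$|\lambda|=R$ gives $\log(1+|f(r\zeta)|) \le \frac{R+r}{R-r}\vertiii{f}$ for
$0\le r<R<1$. Letting $R \uparrow 1$, we get $|f(r\zeta)| \le e^{a^2/(1-r)}$. This
settles the case $n=0$. For $n\ge1$, use Lemma~\ref{lembasic}(c) with
$r = (1+a/\sqrt n)^{-1}$, for which $r^{-n}\le e^{a\sqrt n}$ and
$a^2/(1-r) = a^2+a\sqrt n$.
\end{proof}

\section{The inclusion of \texorpdfstring{$\nph$ in $\npu$}{Smirnov classes}}
\label{secincl}

\begin{proposition}
\label{propincl}
If $m$ is a cyclic multiplier, then the polynomials are dense in $\frac1m H^2_d$, and
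this space embeds continuously in $(\npu,\rho)$.
\end{proposition}

\begin{proof}
The polynomials are dense in $H^2_d$ and $T_m$ has dense range, so the polynomial
multiples of $m$ are dense in $H^2_d$. This is the first claim.

Let $\varepsilon>0$. Approximating $1$ by such multiples and dividing by the value at
the origin, we find a polynomial $p$ so that $u=pm$ satisfies $u(0)=1$ and
$\|u-1\|<\varepsilon$. For $f \in \frac1m H^2_d$, the inequality $\log x\le x-1$ gives
\[
\log|u| + \log(1+|f|) = \log(|u|+|uf|) \le |u-1| + |uf|
\]
on $\B_d$. Average over a circle $\theta\mapsto e^{i\theta}z$, where $z\in\B_d$. By
subharmonicity, the mean of $\log|u|$ is at least $\log|u(0)|=0$. So
Lemma~\ref{lembasic}(b) yields
\begin{equation}
\label{eqincl}
\vertiii{f} \le \|u-1\| + \|uf\| \le \varepsilon + \|T_p\|\,\|mf\| .
\end{equation}
As $\varepsilon$ is arbitrary and $p$ does not depend on $f$, the space
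$\frac1m H^2_d$ embeds continuously in $N_u$. By the first claim and
Lemma~\ref{lempoly}, it lies in $\npu$.
\end{proof}

In particular, $H^2_d \subset \nph \subset \npu$.

\section{\texorpdfstring{Sufficiency of \eqref{eqdecay}}{Sufficiency}}
\label{secsuff}

\begin{proof}[Proof of (iv) $\Rightarrow$ (i) in Theorem \ref{thmmain}]
Put $a=c/4$. If $\vertiii{f}\le a^2/2$, then by \eqref{eqdecay} and
Lemma~\ref{lemgrowth},
\[
\sum_{\alpha\in\N^d} \oma^2\,|\widehat f(\alpha)|\,|\widehat h(\alpha)|
\le Me^{a^2}\sum_{n=0}^\infty (n+1)^{2d} e^{-c\sqrt n/2} =: K < \infty .
\]
By Lemma~\ref{lempoly}, every element of $\npu$ is the sum of a polynomial and such
an $f$. So the series in \eqref{eqseries} converge absolutely on all of $\npu$, and
they define a linear extension of $\Gamma$. If $N$ is a positive integer and
$\vertiii{f}\le a^2/(2N)$, then $\vertiii{Nf}\le a^2/2$, whence $|\Gamma(f)|\le K/N$.
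Thus the extension is continuous.
\end{proof}

\begin{proof}[Proof of (i) $\Rightarrow$ (ii) $\Rightarrow$ (iii) in Theorem \ref{thmmain}]
By Proposition~\ref{propincl}, a continuous linear functional on $\npu$ is bounded on
each $\frac1m H^2_d$. So (i) implies (ii).

If (ii) holds and $m$ is cyclic, then $f\mapsto\Gamma(f/m)$ is bounded on $H^2_d$, so
it equals $\la\cdot,g\ra$ for some $g\in H^2_d$. Then
$\la f,h\ra = \Gamma(f) = \la mf,g\ra$ for all $f\in H^2_d$, that is, $h=T_m^*g$.
\end{proof}

The extensions in (i) and (ii) are unique, because the polynomials are dense in
$\npu$ and in each $\frac1m H^2_d$. So when (iv) holds, they are the ones just
constructed, and both are given by \eqref{eqseries}.

\section{\texorpdfstring{Necessity of \eqref{eqdecay}}{Necessity}}
\label{secnec}

We shall use von Neumann's inequality \cite{vn} in the following form. If $S$ is a
Hilbert space operator with $\|S\|<1$ and $\phi$ is holomorphic on $\D$, then the
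norm convergent power series $\phi(S)$ satisfies $\|\phi(S)\|\le\sup_\D|\phi|$.
Recall also that a bounded sequence in $H^2_d$ that converges pointwise converges
weakly in $H^2_d$ to the same limit, since the kernel functions span a dense subspace.

\begin{lemma}
\label{lemcyclic}
For every sequence $(w_j)_{j\in\N}$ in $\B_d$, the function $m$ in \eqref{eqm} is a
cyclic multiplier, and $\|m\exp(2^{-j}k_{w_j})\|\le1$ for all $j$.
\end{lemma}

\begin{proof}
Let $S$ be multiplication by $\la\cdot,w\ra$, where $w\in\B_d$, so that $\|S\|<1$ by
Lemma~\ref{lembasic}(a). If $t$ is real and $\phi(\lambda)=e^{t/(1-\lambda)}$, then
$\phi(S)$ is multiplication by $e^{tk_w}$. So $e^{tk_w}$ is a multiplier. It is
contractive when $t\le0$, because $\operatorname{Re}\frac1{1-\lambda}>0$ on $\D$.

For $A\subset\N$, let
\[
m_A = \exp\Big(-\sum_{j\in A}2^{-j}k_{w_j}\Big).
\]
The series converges absolutely, since $|k_w(z)|\le1/(1-|z|)$. If $f\in H^2_d$, the
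functions $m_{A\cap[0,N]}f$ have norm at most $\|f\|$ and tend pointwise to $m_Af$.
So every $m_A$ is a contractive multiplier, and in particular $\|m_A\|\le1$. The
choices $A=\N$ and $A=\N\setminus\{j\}$ give everything but cyclicity.

The tails
\[
m_{\{j>N\}} = m \prod_{j=0}^N \exp(2^{-j}k_{w_j})
\]
lie in $\ran(T_m)$. They have norm at most $1$ and tend to $1$ pointwise, hence
weakly. So the closure of $\ran(T_m)$ contains $1$. Being invariant under
multiplication by polynomials, it is all of $H^2_d$.
\end{proof}

\begin{lemma}
\label{lemcoef}
Let $t>0$, and write $e^{t/(1-\lambda)}=\sum_{n=0}^\infty a_n\lambda^n$ on $\D$. Then
$a_n \ge \frac t2 e^{\sqrt{tn}}$.
\end{lemma}

\begin{proof}
The coefficient of $\lambda^n$ in $(1-\lambda)^{-j-1}$ is $\binom{n+j}{j}\ge n^j/j!$,
and $j!\,(j+1)!\le(2j)!$. Expanding the exponential and dropping its first term, we
get
\[
a_n \ \ge\ \sum_{j=0}^\infty \frac{t^{j+1}}{(j+1)!}\,\frac{n^j}{j!}
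\ \ge\ t\sum_{j=0}^\infty\frac{(tn)^j}{(2j)!} \ =\ t\cosh\sqrt{tn}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of (iii) $\Rightarrow$ (iv) in Theorem \ref{thmmain}]
For $t>0$, let
\[
F_t(w) = \la h, e^{tk_w}\ra, \qquad w\in\B_d .
\]
We claim that some $F_t$ is bounded. If not, choose $w_j\in\B_d$ with
$|F_{2^{-j}}(w_j)|>j$, and define $m$ by \eqref{eqm}. By Lemma~\ref{lemcyclic} and
(iii), we have $h=T_m^*g$ for some $g\in H^2_d$, and
\[
j < \big|\la T_m^*g, \exp(2^{-j}k_{w_j})\ra\big|
= \big|\la g, m\exp(2^{-j}k_{w_j})\ra\big| \le \|g\|
\]
for every $j$. This is absurd.

So fix $t$ and $C$ with $|F_t|\le C$, and let $a_n$ be as in Lemma~\ref{lemcoef}. The
homogeneous part of $e^{tk_w}$ of degree $n$ is $a_n\la\cdot,w\ra^n$, which is $a_n$
times that of $k_w$. Therefore
\[
F_t(w) = \sum_{n=0}^\infty a_n \la h_n,k_w\ra = \sum_{n=0}^\infty a_n h_n(w).
\]
By Lemma~\ref{lembasic}(b), this series converges locally uniformly, so $F_t$ is
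holomorphic, with Taylor coefficients $a_{|\alpha|}\widehat h(\alpha)$. Apply
Lemma~\ref{lembasic}(c) to $F_t$ and let $r\uparrow1$. For $|\alpha|=n$, we obtain
\[
\oma|\widehat h(\alpha)| \le \frac{C(n+1)^d}{a_n}
\le \frac{2C}{t}\,(n+1)^d e^{-\sqrt{tn}} .
\]
Hence \eqref{eqdecay} holds with $c=\sqrt t/2$ and a suitable $M$. This completes the
proof of Theorem~\ref{thmmain}.
\end{proof}

\section{An open question}

Section~\ref{secnec} used (iii) only for multipliers of the form \eqref{eqm}, so these
alone already determine the common range. We do not know how far the class of symbols
can be enlarged without changing it. Cyclicity is what allows $\varepsilon$ to be
small in \eqref{eqincl}, and our argument does not settle the following question from
\cite[Section 9]{ahmr}.

\begin{question}
Let $d\ge2$. Does \eqref{eqdecay} imply that $h\in\ran(T_m^*)$ for every multiplier
$m$ of $H^2_d$ that is not identically zero?
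\end{question}

\end{document}
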